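\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}_V}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The ES-BGK model on the viscous time scale]{The ellipsoidal BGK model and its semi-Lagrangian scheme on the viscous time scale: Prandtl number and ghost effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

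\begin{abstract}
The ellipsoidal BGK model is used because it has the correct Prandtl number. For smooth flows this number matters at leading order only on times of order $1/\kappa$, where $\kappa$ is the Knudsen number. We prove the hydrodynamic limit on this time scale, in three space dimensions and for temperature variations of arbitrary size. The limit is the time-dependent ghost effect system. For a fixed collision frequency, it reduces to the low Mach number Navier--Stokes--Fourier system. The error is $O(\kappa)$ as long as the limit is smooth. The same theorem holds for a family of semi-Lagrangian schemes, including their fully discrete versions on lattice grids. It identifies the Prandtl number computed by the implicit scheme of Russo and Yun, and shows that a shift of the relaxation times by half a time step restores the correct limit.
\end{abstract}

\maketitle

\section{Introduction}
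The ellipsoidal BGK model (ES-BGK model) \cite{Holway,ALPP} is the kinetic equation
\begin{equation}\label{ESBGK}
\partial_tf+v\cdot\nabla f=\frac{\omega(\rho_f,T_f)}{(1-\nu)\kappa}\big(\mathcal{M}_{\nu}(f)-f\big),\qquad (x,v)\in\T^3\times\R^3 .
\end{equation}
Here $\kappa$ is the Knudsen number, $-1/2\leq\nu<1$, and $\omega$ is a smooth positive function. The choice $\omega=1$ is the fixed collision frequency, and $\omega=\rho T^{1-s}$ gives a viscosity proportional to $T^s$. The macroscopic fields are
\[
\rho_f=\int f\,dv,\quad \rho_fU_f=\int vf\,dv,\quad \rho_f\Theta_f=\int (v-U_f)\otimes(v-U_f)f\,dv,\quad 3T_f=\operatorname{tr}\Theta_f,
\]
and $\mathcal{M}_\nu(f)$ is the Gaussian with mass $\rho_f$, mean $U_f$ and covariance $(1-\nu)T_fId+\nu\Theta_f$.

The parameter $\nu$ is there to produce the Prandtl number $1/(1-\nu)$. Viscosity and heat conduction are both of size $\kappa$, so they change a smooth flow at leading order only on the time scale $\tau=\kappa t$. Consider a gas with velocity $\kappa u$, nearly constant pressure, and a temperature $T$ that varies by order one. On this time scale it formally obeys
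\begin{equation}\label{ghost}
\begin{split}
&\rho T=1,\qquad u=w+\chi\nabla T,\qquad \nabla\cdot w=0,\qquad\partial_\tau\rho+\nabla\cdot(\rho u)=0,\\
&\partial_\tau(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P=\nabla\cdot\big(\mu\,\sigma(w)\big),
\end{split}
\end{equation}
where $\sigma(w)=\nabla w+\nabla w^{\top}-\frac23(\nabla\cdot w)Id$, $\mu=1/\omega$ and $\chi=(1-\nu)/\omega$. The viscosity is $\mu$, the heat conductivity is $\frac52\chi$, and the Prandtl number is $\mu/\chi$.

The low Mach number limit of the Navier--Stokes--Fourier equations has $\sigma(u)$ in place of $\sigma(w)$. The difference is a thermal stress. If $\mu$ is constant, it can be absorbed into $P$. Otherwise it drives a flow that the Navier--Stokes--Fourier equations miss, and this flow changes $T$ at leading order. This is the ghost effect. Systems of this kind were derived formally from the Boltzmann equation in \cite{KGF,DEL,SATSB,BLUY}.

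The classical rigorous theory of the viscous time scale \cite{BU,DEL,SR2,GSR} concerns vanishing fluctuations of a global Maxwellian. The results we know in which the variation of $T$ is independent of $\kappa$ require that variation to be small, and treat either one-dimensional profiles \cite{HWWY} or stationary problems \cite{EGMW}. Large variations have been handled when the starting point is already a fluid model \cite{Alazard,LST2}. We are not aware of a derivation of the time-dependent three-dimensional system from a kinetic equation. In this paper we give one, with no smallness assumption on $T$ or $u$.

\subsection{Semi-Lagrangian scheme and its Prandtl number}
Following \cite{RSY}, Russo and Yun \cite{RY} introduced an implicit semi-Lagrangian scheme for (\ref{ESBGK}) which can be evaluated explicitly, and proved its convergence for fixed $\kappa$ and a fixed final time $T^f$. Their stability bounds grow exponentially in $T^f/\kappa$, so they give no information in the regime for which the model was designed. For this scheme and related ones, the Navier--Stokes asymptotics have been studied formally and numerically \cite{FJ,BCRY,WASK}. Rigorous results in this direction are available for linear problems \cite{HS} and near a constant state \cite{SR1,JY}.

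We prove that, on the viscous time scale, the scheme of \cite{RY} follows (\ref{ghost}) with the Prandtl number
\begin{equation}\label{Pr}
\frac{2\kappa+\omega\triangle t}{2(1-\nu)\kappa+\omega\triangle t}.
\end{equation}
For $\nu\neq0$ this approaches the correct value only if $\triangle t/\kappa\to0$. A modified scheme of the same cost has the correct limit whenever $\triangle t/\kappa$ is bounded. The modification is the half-step shift of relaxation times used in lattice Boltzmann methods \cite{HCD,Dellar}.

\subsection{Convergence theory}
An energy estimate around a local Maxwellian, as in \cite{Caflisch,GJJ}, loses a factor $\exp(Ct\|\nabla T\|_{L^\infty})$. This is exponentially large at $t=1/\kappa$. Part of the loss is real, since a velocity error of size $\eta$ displaces the temperature by $\eta/\kappa$ during this time.

We weight the energy by the temperature, as in \cite{Dafermos,FN}. Only one term of the dangerous size is then left, and it describes exactly this displacement. The main idea is to cancel it by letting the reference temperature move. We compare the solution with an expansion around an unknown temperature $\vt$, which solves a heat equation and is advected by the smoothed velocity error. The correction $\vt-T$ is allowed to be $1/\kappa$ times larger than the kinetic remainder. It gains two derivatives from the heat equation, and this is enough to control its effect on the remainder by the entropy dissipation.

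The relative scaling of temperature and velocity is that of Alazard \cite{Alazard}. The passage from $L^2$ to $L^\infty$ follows the strategy of \cite{GJJ}. The use of free transport to control hydrodynamic gradients goes back to \cite{DV}.

\subsection{Notation}
\begin{itemize}
\item $C$ and $c$ are positive constants, independent of the small parameter $\eps$, of the grid sizes and of the time index $n$.
\item $D=v\cdot\nabla_x$ and $B(v)=v\otimes v-\frac13|v|^2Id$. The letter $\psi$ stands for any of $1,v,|v|^2$, and $\N$ is their span.
\item $M_\vt=\vt^{-1}(2\pi\vt)^{-3/2}e^{-|v|^2/2\vt}$ is the Maxwellian at rest with temperature $\vt$ and unit pressure. We write $M'_\vt=\partial_\vt M_\vt$.
\item $V=\log(1/\eps)$, and $\one$ is the indicator function of $\{|v|\leq V\}$. A quantity is \emph{negligible} if it is $O(\eps^k)$ for every $k$.
\item For a function of $x$ alone, $\|\cdot\|$ is the $L^2(\T^3)$ norm, where $\T^3=\R^3/\mathbb{Z}^3$.
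\end{itemize}
Section 2 describes the schemes and Section 3 states the results. Section 4 collects three lemmas. In Section 5 we construct the approximate solution, and in Section 6 we prove its stability. Section 7 completes the proofs for the time-discrete scheme and for the model. Section 8 treats the fully discrete scheme.

\section{Description of the numerical scheme}
We treat the model and the schemes together. Let $\eps>0$ and $\triangle t=\lambda\eps$, and let $\mu$, $\chi$ be smooth positive functions of $(\rho,T)$. Put
\begin{equation}\label{Q}
a=\frac1{\chi+\lambda/2},\quad a_\sigma=\frac1{\mu+\lambda/2},\quad \widetilde\nu=1-\frac{a_\sigma}{a},\qquad
Q(f)=a\big(\mathcal{M}_{\widetilde\nu}(f)-f\big),
\end{equation}
with all coefficients evaluated at $(\rho_f,T_f)$. The operator $Q$ is defined whenever $\rho_f$, $T_f$ and the covariance are positive. The scheme is
\begin{equation}\label{scheme}
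\widetilde f^n=Sf^n,\qquad f^{n+1}=\widetilde f^n+\lambda Q(\widetilde f^n),\qquad Sf(x,v)=f(x-\triangle t\,v,v).\end{equation}
We write $\rho^n,U^n,T^n$ for the fields of $f^n$. Three choices of the parameters are of interest.

\smallskip
\noindent(I) \emph{The ES-BGK model.} For $\lambda=0$, $\eps=\kappa$, $\mu=1/\omega$ and $\chi=(1-\nu)/\omega$, the right-hand side of (\ref{ESBGK}) is $Q(f)/\eps$.

\smallskip
\noindent(II) \emph{The scheme of} \cite{RY}. Take $\eps=\kappa+\triangle t$ and
\begin{equation}\label{RYcoef}
\eps\mu=\frac{\kappa}{\omega}+\frac{\triangle t}2,\qquad \eps\chi=\frac{(1-\nu)\kappa}{\omega}+\frac{\triangle t}2 .
\end{equation}
For $\omega=1$ and $A_\nu=1/(1-\nu)$, this gives $\lambda a=A_\nu\triangle t/(\kappa+A_\nu\triangle t)$ and $\widetilde\nu=\kappa\nu/(\kappa+\triangle t)$. These are the coefficients of \cite{RY}. The value $\kappa=0$ is allowed.

\smallskip
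\noindent(III) \emph{The shifted scheme.} Take $\eps,\mu,\chi$ as in (I), and $\lambda>0$.

\smallskip
In the \emph{fully discrete scheme}, $x\in\triangle x\,\mathbb{Z}^3/\mathbb{Z}^3$ and $v\in\triangle v\,\mathbb{Z}^3$, with $1/\triangle x\in\mathbb{N}$ and $\triangle x=\triangle v\triangle t$. Velocity integrals are replaced by sums with weight $(\triangle v)^3$. The feet of the characteristics are grid points, so the linear reconstruction of \cite{RY} is exact.

Throughout the paper $\lambda\leq\Lambda$, for an arbitrary fixed $\Lambda\geq1$. We will use
\begin{equation}\label{cons}
\int\psi\,Q(f)\,dv=0,\qquad \int B(v)Q(f)\,dv=-a_\sigma\Big\{\int B(v)f\,dv-\rho_fB(U_f)\Big\}.
\end{equation}
Since $1-(1-\lambda a)^2=2\lambda\chi a^2$, and likewise for $a_\sigma$, we also have
\begin{equation}\label{contr}
|1-\lambda a|,\ |1-\lambda a_\sigma|\leq1-c\lambda
\end{equation}
on compact sets of $(\rho,T)$. The slow time step is $\delta=\eps\triangle t=\lambda\eps^2$, and $\tau_n=n\delta$.

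\section{Main results}
Let $(\rho,u,T,P)$ be a smooth solution of (\ref{ghost}) on $[0,\tau^f]\times\T^3$ with $T>0$, where $\mu$ and $\chi$ are evaluated at $(1/T,T)$. Let $f^0$ be the local Maxwellian with density $\rho(0)$, velocity $\eps u(0)$ and temperature $T(0)$. The constants below depend only on $\Lambda$, $\tau^f$, $\min T$, bounds for finitely many derivatives of the solution, and such bounds for $\log\mu$ and $\log\chi$ on a compact set.

\begin{theorem}\label{thm1}
There is $\eps_0>0$ such that, for $\eps<\eps_0$ and $0<\lambda\leq\Lambda$, the scheme (\ref{scheme}) is well defined for $n\triangle t\leq\tau^f/\eps$, and
\begin{gather}
\|\rho^n-\rho(\tau_n)\|+\|\eps^{-1}U^n-u(\tau_n)\|+\|T^n-T(\tau_n)\|\leq C\eps,\label{main1}\\
|f^n(x,v)-M_{T(\tau_n,x)}(v)|\leq C\eps^{1/2}e^{-c|v|^2}.\label{main2}
\end{gather}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\mu=1/\omega$ and $\chi=(1-\nu)/\omega$. For small $\kappa=\eps$, the ES-BGK model (\ref{ESBGK}) with datum $f^0$ has a nonnegative continuous mild solution $f$ on $[0,\tau^f/\kappa]$, and for all $t$ in this interval
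\begin{gather*}
\|\rho_f(t)-\rho(\kappa t)\|+\|\kappa^{-1}U_f(t)-u(\kappa t)\|+\|T_f(t)-T(\kappa t)\|\leq C\kappa,\\
|f(t,x,v)-M_{T(\kappa t,x)}(v)|\leq C\kappa^{1/2}e^{-c|v|^2}.
\end{gather*}
It is the only continuous mild solution satisfying the last bound.
\end{theorem}

\begin{theorem}\label{thm3}
Assume $1/\Lambda\leq\lambda\leq\Lambda$ and $\eps^{1/20}\leq\triangle v\leq1/\log(1/\eps)$. Then Theorem \ref{thm1} holds for the fully discrete scheme, with the discrete $L^2$ norm in (\ref{main1}) and with $\eps^{2/5}$ in place of $\eps^{1/2}$ in (\ref{main2}).
\end{theorem}

Inserting the choices (II) and (III), we obtain the following.

\begin{corollary}
\emph{(1)} Whatever the ratio $\triangle t/\kappa\in(0,\infty]$, the scheme \emph{(II)} approximates the system (\ref{ghost}) with coefficients (\ref{RYcoef}), up to an error $C(\kappa+\triangle t)$, for $t\leq\tau^f/(\kappa+\triangle t)$. Its Prandtl number is (\ref{Pr}).

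\emph{(2)} If $\triangle t\leq\Lambda\kappa$, the fields $(\rho^n,U^n/\kappa,T^n)$ of the scheme \emph{(III)} differ in $L^2$ from those of the ES-BGK solution by at most $C\kappa$, for $n\triangle t\leq\tau^f/\kappa$.
\end{corollary}

\begin{remark}
(1) There is no restriction on $\max T/\min T$ or on the size of $u$. The physical value $\nu=-1/2$ and the BGK model $\nu=0$ are included.

(2) For the local existence theory of systems such as (\ref{ghost}), see \cite{LST1}. For data depending only on $x^1$, which is the geometry of \cite{RY}, $w^1$ is constant, $T$ solves a scalar parabolic equation with a maximum principle, and $w^2,w^3$ solve linear parabolic equations. In that case $\tau^f$ is arbitrary.

(3) The error of (II) is visible in the simplest flow. Let $\omega=1$, $T=1$ and $u=(0,e^{-4\pi^2\mu\tau}\sin2\pi x^1,0)$. Take $\triangle t=\kappa$, and use $\eps=\kappa$ in (\ref{RYcoef}). The model has $\mu=1$ and the scheme has $\mu=3/2$. At $t=1/\kappa$, the relative error in the velocity therefore does not tend to zero, although $\triangle t\to0$.

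(4) The data carry no sound waves of size $\kappa$. We do not treat such waves, boundaries, the Boltzmann collision operator, or grids that require interpolation.
\end{remark}

\section{Technical lemmas}
In this section $\vt$ is a number in a compact subset of $(0,\infty)$. Let $W_\vt=\vt/M_\vt$, and let $|\cdot|_\vt$ be the norm of $L^2(\R^3,W_\vt dv)$. Denote by $\Pi$ and $\Pi_\sigma$ the orthogonal projections onto $\N M_\vt$ and onto the span of the entries of $B(v)M_\vt$. We write
\[
\Pi r=(\alpha+\beta\cdot v+\gamma|v|^2)M_\vt,\qquad y=(\beta,\gamma),\qquad r^\perp=r-\Pi r,\qquad\mm(r)=\int(1+|v|^2)|r|\,dv .
\]
The derivative of $\mathcal{M}_{\widetilde\nu}$ at $M_\vt$ is $\Pi+\widetilde\nu\Pi_\sigma$. Hence the derivative of $Q$ is
\begin{equation}\label{L}
L=-a_\sigma\Pi_\sigma-a(1-\Pi-\Pi_\sigma).
\end{equation}

\begin{lemma}\label{nonlin}
If $|F-M_\vt|_\vt\leq C\eps$, and $\eps$ and $\mm(r)$ are small, then
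\[
|Q(F+r)-Q(F)-Lr|_\vt\leq C\big\{(\eps+\mm(r))|r^\perp|_\vt+\eps|r|_\vt+|y|^2\big\}.
\]
\end{lemma}
\begin{proof}
The Gaussian is a smooth function of the moments of order at most two, with values in $L^2(W_\vt dv)$, when these moments are close to those of $M_\vt$. Also $|\Pi r|_\vt\leq C\mm(r)$. The functions $F+r$ and $F+\Pi r$ have the same $\rho,U,T$, and so the same $a$ and $\widetilde\nu$. Therefore
\[
Q(F+r)-Q(F+\Pi r)=a\big\{\mathcal{M}_{\widetilde\nu}(F+r)-\mathcal{M}_{\widetilde\nu}(F+\Pi r)-r^\perp\big\}=Lr^\perp+O\big((\eps+\mm(r))|r^\perp|_\vt\big).
\]
Since $Q''$ is bounded near $M_\vt$ and $Q(M_\vt)=0$,
\[
Q(F+\Pi r)-Q(F)=Q(M_\vt+\Pi r)+O(\eps|r|_\vt).
\]
Finally, $M_\vt+\Pi r$ is the sum of the Maxwellian $(1+\alpha)M_\vt$ and of a vector of size $O(|y|)$ tangent to the manifold of Maxwellians at that point. As $Q$ vanishes on this manifold, $Q(M_\vt+\Pi r)=O(|y|^2)$.
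\end{proof}

The next lemma contains the cancellation on which the proof rests.

\begin{lemma}\label{cancel}
We have
\[
\int v\,(\partial_\vt W_\vt)(\Pi r)^2\,dv=2\alpha\beta,\qquad \int W_\vt\,(\Pi r)\,\vt M'_\vt\,dv=-\alpha .
\]
\end{lemma}
\begin{proof}
Let $\xi=v/\sqrt\vt$, and let $\mathbb{E}$ be the standard Gaussian average in $\xi$. Since $\partial_\vt\log W_\vt=(7-|\xi|^2)/2\vt$, the first integral equals
\[
\beta\,\mathbb{E}\big[(\xi^1)^2(7-|\xi|^2)(\alpha+\gamma\vt|\xi|^2)\big].
\]
The averages of $(\xi^1)^2$, $(\xi^1)^2|\xi|^2$ and $(\xi^1)^2|\xi|^4$ are $1$, $5$ and $35$, which gives $2\alpha\beta$. The second identity follows by differentiating $\int M_\vt\,dv=1/\vt$, $\int vM_\vt\,dv=0$ and $\int|v|^2M_\vt\,dv=3$.
\end{proof}

\begin{lemma}\label{fourier}
Let $p=\alpha+\beta\cdot v+\gamma|v|^2$ have complex coefficients. For every $\xi\in\R^3$,
\[
\min\{1,|\xi|\}(|\beta|+|\gamma|)\leq C\big\{\dist(e^{i\xi\cdot v}p,\N)+\dist(e^{2i\xi\cdot v}p,\N)\big\},
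\]
where distances are taken in $L^2(\{|v|\leq1\})$ and $\N$ is complexified.
\end{lemma}
\begin{proof}
Call $d$ the sum of the two distances, and let $|p|$ be the norm of $p$. For a unit vector $e$, the condition $(e\cdot v)^2p\in\N$ forces $p=0$, and $(e\cdot v)p\in\N$ forces $\beta=0$ and $\gamma=0$. By compactness, the corresponding inequalities hold uniformly in $e$. For small $\xi$, the expansion $(e^{i\xi\cdot v}-1)^2=-(\xi\cdot v)^2+O(|\xi|^3)$ thus gives $|\xi|^2|p|\leq Cd$. Then $e^{i\xi\cdot v}-1=i\xi\cdot v+O(|\xi|^2)$ gives $|\xi|(|\beta|+|\gamma|)\leq Cd$.

For $\xi\neq0$ and $p\neq0$, the function $e^{i\xi\cdot v}p$ is not a polynomial. Its projection onto $\N$ tends to zero as $|\xi|\to\infty$. Hence $|p|\leq Cd$ when $\xi$ is bounded away from zero.
\end{proof}

\section{Consistent form}
Put $g^0=f^0$ and $g^{n+1}=\widetilde f^n$. Since $Q(f^0)=0$,
\begin{equation}\label{g}
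S^{-1}g^{n+1}=g^n+\lambda Q(g^n),\qquad f^n=g^n+\lambda Q(g^n).
\end{equation}
In particular $f^n$ and $g^n$ have the same density, velocity and temperature.

Let $\Gamma=\exp(-|v|^2/3T(\tau,x))$. If $\vt$ is close to $T$, then $|\Gamma|_\vt\leq C$, and any polynomial times $M_\vt$ is $O(\Gamma)$. For $|v|\leq V$, moving $(\tau,x)$ by $O(\eps V)$ changes $\Gamma$ by a bounded factor. Gaussian tails beyond $|v|=V$ are negligible. We use these facts without further mention.

\subsection{Expansion around a temperature field}
Let $w$ be the solenoidal field of the given solution. For any positive field $\vt(x)$, with $\chi=\chi(1/\vt,\vt)$, define
\begin{gather*}
\widehat F_1[\vt]=\frac{v\cdot(w+\chi\nabla\vt)}{\vt}M_\vt-\chi DM_\vt,\qquad F_1[\vt]=\widehat F_1[\vt]-\frac\lambda2DM_\vt,\\
\A(\vt)=\vt\,\nabla\cdot(\chi\nabla\vt)-(w+\chi\nabla\vt)\cdot\nabla\vt,\qquad \Xi[\vt]=\A(\vt)M'_\vt+D\widehat F_1[\vt].
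\end{gather*}
The continuity equation in (\ref{ghost}) reads $\partial_\tau T=\A(T)$. The function $DM_\vt=M'_\vt\,v\cdot\nabla\vt$ has vanishing moments of order at most two. Hence (\ref{L}) gives $LF_1[\vt]=DM_\vt$. Using $\int v^iv^jv^kv^lM_\vt\,dv=\vt(\delta^{ij}\delta^{kl}+\delta^{ik}\delta^{jl}+\delta^{il}\delta^{jk})$, we find
\[
\int v\widehat F_1[\vt]\,dv=\frac{w+\chi\nabla\vt}{\vt},\qquad\int v^iv^jv^k\widehat F_1[\vt]\,dv=w^i\delta^{jk}+w^j\delta^{ik}+w^k\delta^{ij}.
\]
It follows that, for \emph{every} field $\vt$,
\begin{equation}\label{Xi}
\int\psi\,DM_\vt\,dv=0,\qquad\int\psi\,\Xi[\vt]\,dv=0,\qquad\int B(v)\,D\widehat F_1[\vt]\,dv=\sigma(w).
\end{equation}

\begin{lemma}\label{F2}
There is a function $F_2$, equal to $M_T$ times a polynomial in $v$ with smooth coefficients, such that $F^T=M_T+\eps F_1[T]+\eps^2F_2$ satisfies
\[
\frac{F^T(\tau+\delta,x+\triangle t\,v,v)-F^T(\tau,x,v)}{\lambda}-Q(F^T)=\eps^3R_3+O(\eps^4\Gamma)\qquad\text{for }|v|\leq V,
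\]
where $R_3=O(\Gamma)$ and $\int\psi R_3\,dv=0$. All bounds are uniform in $\lambda\leq\Lambda$.
\end{lemma}
\begin{proof}
Write $M=M_T$ and $F_1=F_1[T]$. By Taylor's formula, the difference quotient acts as
\[
\eps D+\eps^2\Big(\partial_\tau+\frac\lambda2D^2\Big)+\eps^3\Big(\lambda D\partial_\tau+\frac{\lambda^2}6D^3\Big)+O(\eps^4).
\]
The terms of order $\eps$ cancel because $LF_1=DM$. Those of order $\eps^2$ cancel if
\begin{equation}\label{order2}
LF_2+\tfrac12Q''(M)(F_1,F_1)=\Xi[T].
\end{equation}
By (\ref{cons}), (\ref{Xi}) and (\ref{L}), this has a solution of the required form which is even in $v$. We are free to add $p_2(\tau,x)M$ to it. Testing (\ref{order2}) with $B(v)$ and using (\ref{cons}), we obtain
\[
\int B(v)F_2\,dv=\rho B(u)-\Big(\mu+\frac\lambda2\Big)\sigma(w).
\]
By (\ref{cons}), the moments $\int\psi R_3\,dv$ are those of
\[
\partial_\tau F_1+DF_2+\frac\lambda2D^2\widehat F_1[T]+\lambda D\partial_\tau M-\frac{\lambda^2}{12}D^3M.
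\]
This function is odd in $v$, so only its momentum can be nonzero. We have $\int vD\partial_\tau M\,dv=0$ and $\int vD^3M\,dv=3\nabla\Delta T$. By (\ref{Xi}), the third term contributes $\frac\lambda2\nabla\cdot\sigma(w)$ plus a gradient. The momentum is therefore
\[
\partial_\tau(\rho u)+\nabla\cdot\big(\rho u\otimes u-\mu\sigma(w)\big)+\nabla(p_2+p_*),
\]
where $p_*$ is smooth and independent of $p_2$. It vanishes for $p_2=P-p_*$.
\end{proof}

\subsection{The moving reference temperature}
Let $J$ be the projection onto the Fourier modes $k\in2\pi\mathbb{Z}^3$ with $|k|\leq k_0/\eps$. The small constant $k_0$ will be fixed in Lemma \ref{diss}. Put
\[
\|\phi\|_*^2=\sum_k\big(1+\min\{|k|^2,\eps^{-2}\}\big)|\widehat\phi(k)|^2 .
\]
We will use the elementary inequalities
\begin{equation}\label{bern}
\begin{gathered}
\|J\phi\|_{H^{s+1}}\leq C\eps^{-1}\|\phi\|_{H^s},\qquad\|J\phi\|_{L^\infty}\leq C\eps^{-1/2}\|J\phi\|_{H^1},\\
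\|J\phi\|_{H^1}+\eps^{-1}\|(1-J)\phi\|\leq C\|\phi\|_*\leq C\min\{\|\phi\|_{H^1},\eps^{-1}\|\phi\|\}.
\end{gathered}
\end{equation}

\begin{definition}
Let $\theta^0=0$. Given $\theta^n$, and with $T$, $w$, $F_2$ evaluated at $\tau_n$, set $\vt^n=T+\theta^n$ and
\begin{gather*}
F^n=M_{\vt^n}+\eps F_1[\vt^n]+\eps^2F_2+\eps Y^n,\qquad Y^n=(1-\lambda a_0)^n\,a(1/T,T)^{-1}DM_T,\\
h^n=g^n-F^n,\qquad r^n=\one h^n,\qquad\mm^n=\mm(h^n).
\end{gather*}
Here $a_0(x)$ is the value of $a(1/T,T)$ at $\tau=0$. At step $n$, the objects $\Pi$, $L$, $W$ and $y^n=(\beta^n,\gamma^n)$ are formed from $\vt^n$ and $r^n$, and functions of $(x,v)$ carry the norm $\|r\|^2=\int|r|^2_{\vt^n(x)}dx$. We then define
\begin{equation}\label{theta}
\theta^{n+1}=\theta^n+\delta\dot\theta^n,\qquad\dot\theta^n=J\mathcal{G}^n,\qquad
\mathcal{G}^n=\A(\vt^n)-\A(T)-\eps^{-1}\vt^n(J\beta^n)\cdot\nabla\vt^n .
\end{equation}
\end{definition}

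The term $Y^n$ is an initial layer. It removes the heat flux from $F^0$, so that $h^0=O(\eps^2\Gamma)$. The last term in (\ref{theta}) is the advection by the velocity error $\vt^n\beta^n$. With a small fixed $c>0$, put
\[
\X_n=\eps^2+\|r^n\|+\eps\|\theta^n\|_{H^2},\quad Z_n=\eps\|\theta^n\|_{H^3}+\|y^n\|_*,\quad \ell_n=e^{-c\lambda n},\quad d_n=\delta+\lambda\ell_n .
\]
Note that $J\theta^n=\theta^n$, that $\eps Z_n\leq C\X_n$, and that $\sum_{\tau_n\leq\tau^f}d_n\leq C$.

\begin{definition}
We say that $E^n$ holds if $\X_j\leq\eps^{7/4}$ and $\|\mm^j\|_{L^\infty}\leq\eps^{1/8}$ for all $j\leq n$.
\end{definition}

In the rest of this section and in the next one, we assume that $E^n$ holds, that $\tau_{n+1}\leq\tau^f$, and that $\eps$ is small. We drop the index $n$ when no confusion can arise.

\begin{lemma}\label{thetabounds}
We have $\|\theta^n\|_{W^{1,\infty}}+\|\theta^{n+1}\|_{W^{1,\infty}}\leq C\eps^{1/4}$, and
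\begin{gather}
\eps\|\mathcal{G}\|\leq C\X,\qquad\eps\|\mathcal{G}\|_{H^1}\leq CZ,\label{Gb}\\
K:=1+\|\nabla^2\theta\|_{L^\infty}+\|\dot\theta\|_{L^\infty}\leq C(1+\eps^{-3/2}Z)\leq C\eps^{-3/4},\label{K}\\
\big\|\dot\theta-\{\A(\vt)-\A(T)-\eps^{-1}\vt\beta\cdot\nabla\vt\}\big\|\leq CZ.\label{dot}
\end{gather}
\end{lemma}
\begin{proof}
By $E^n$, both $\|\theta\|_{H^2}$ and $Z$ are at most $C\eps^{3/4}$. Hence $\|\theta\|_{W^{1,\infty}}\leq C\eps^{1/4}$ by (\ref{bern}). We can write
\begin{equation}\label{parab}
\A(\vt)-\A(T)=\vt\chi\,\Delta\theta+\mathcal{B}(\tau,x,\theta,\nabla\theta),
\end{equation}
where $\mathcal{B}$ is smooth and vanishes at $(\theta,\nabla\theta)=0$. Thus $\|\mathcal{B}\|_{H^1}\leq C\|\theta\|_{H^2}$. Moreover
\begin{equation}\label{force}
\|\vt(J\beta)\cdot\nabla\vt\|_{H^1}\leq C\|J\beta\|_{H^1}+C\|J\beta\|_{L^\infty}\|\theta\|_{H^2}\leq C\|y\|_* .
\end{equation}
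This gives (\ref{Gb}). Now (\ref{K}) and the bound $\delta\|\dot\theta\|_{W^{1,\infty}}\leq C\eps^{-1/2}Z\leq C\eps^{1/4}$ follow from (\ref{bern}). So does (\ref{dot}), because $\|(1-J)\mathcal{G}\|+\eps^{-1}\|(1-J)\beta\|\leq CZ$.
\end{proof}

\begin{lemma}\label{residual}
The residual $R=\lambda^{-1}(S^{-1}F^{n+1}-F^n)-Q(F^n)$ satisfies $|R|\leq C\eps e^{-c|v|^2}$, and
\begin{gather}
\|\one R\|\leq C\eps\X+C\eps^2\ell_n,\label{R1}\\
\big\|\Pi(\one R)+\eps(\vt\beta\cdot\nabla\vt)M'_\vt\big\|\leq C\eps^2(\eps^2+Z+\ell_n).\label{R2}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma \ref{thetabounds}, $\eps\nabla^2\theta$, $\eps\dot\theta$ and $\eps^2\nabla\dot\theta$ are uniformly bounded. Hence $\eps\nabla F^n$, $\lambda^{-1}(F^{n+1}-F^n)$ and $Q(F^n)$ are all $O(\eps e^{-c|v|^2})$. This proves the pointwise bound.

For the rest, write $F^n=F^T+G+\eps Y^n$, where
\[
G=G_0+\eps G_1,\qquad G_0=M_\vt-M_T,\qquad G_1=F_1[\vt]-F_1[T].
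\]
We split $R$ accordingly. The residual of $F^T$ is covered by Lemma \ref{F2}. Below, $O(\cdot)$ refers to the norm $\|\one\cdot\|$.

\smallskip
\noindent$\bullet$ \emph{The contribution of $G$.} Since $\theta$ and $\nabla\theta$ are bounded and $F_1[\vt]$ is affine in $\nabla\vt$, we have the pointwise bound
\[
(1+|v|)^3\big(|\nabla^3G_0|+|\nabla^2G_1|\big)\leq C\Gamma\sum_{i\leq3}|\nabla^i\theta|.
\]
By Taylor's formula,
\[
\lambda^{-1}(S^{-1}-1)G^n=\eps DG_0+\eps^2D\big(\widehat F_1[\vt]-\widehat F_1[T]\big)+O(\eps^3\|\theta\|_{H^3}).
\]
To treat the time difference, interpolate $\theta$ linearly on $[\tau_n,\tau_{n+1}]$. On this interval,
\begin{gather*}
(1+|v|)|\nabla\partial_\tau G_0|+|\partial_\tau G_1|\leq C\Gamma\big(|\theta^n|+|\nabla\theta^n|+|\dot\theta|+|\nabla\dot\theta|\big),\\
|\partial_\tau G_0(\tau)-\partial_\tau G_0(\tau_n)|\leq C\Gamma\delta(1+|\dot\theta|^2).
\end{gather*}
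By Lemma \ref{thetabounds}, the first right-hand side is $O(Z/\eps)$ and the second is $O(\eps^2+Z)$. Therefore
\[
\lambda^{-1}S^{-1}(G^{n+1}-G^n)=\eps^2\big\{(\A(T)+\dot\theta)M'_\vt-\A(T)M'_T\big\}+O\big(\eps^2(\eps^2+Z)\big).
\]
Adding the two expansions and using (\ref{dot}), we get
\[
\frac{S^{-1}G^{n+1}-G^n}{\lambda}=\eps DG_0+\eps^2\big(\Xi[\vt]-\Xi[T]\big)-\eps(\vt\beta\cdot\nabla\vt)M'_\vt+O\big(\eps^2(\eps^2+Z)\big).
\]
On the other hand, $Q(F^T+G)$ is a smooth function of $(\eps,\theta,\nabla\theta)$ whose expansion in $\eps$ begins with $\eps DM_\vt$. Hence
\[
Q(F^T+G)-Q(F^T)=\eps DG_0+O(\eps^2\|\theta\|_{H^1}).
\]
The terms $\eps DG_0$ cancel in the residual, and $\Xi[\vt]-\Xi[T]=O(\|\theta\|_{H^2})$. This gives the bound required in (\ref{R1}). For (\ref{R2}), note that by (\ref{cons}) and (\ref{Xi}) the functions $DG_0$, $\Xi[\vt]$, $\Xi[T]$ and the values of $Q$ are all annihilated by $\Pi$.

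\smallskip
\noindent$\bullet$ \emph{The contribution of $Y^n$.} The moments of $Y^n$ of order at most two vanish. So $Q(F^n)=Q(F^T+G)-\eps aY^n$, with $a$ evaluated at the fields of $F^n$. The contribution to $R$ is
\[
\eps\lambda^{-1}\big\{S^{-1}Y^{n+1}-(1-\lambda a_0)Y^n\big\}+\eps(a-a_0)Y^n .
\]
By (\ref{contr}), $(1-\lambda a_0)^n$ and its gradient decay exponentially in $\lambda n$. The first term is therefore $O(\eps^2\ell_n)$. By (\ref{Gb}) and $E^n$, we have $\|\theta^n\|\leq C\tau_n$. Thus $\|a-a_0\|\leq C(\eps+\tau_n)\leq C\eps(1+\lambda n)$, and the second term is $O(\eps^2\ell_n)$ as well.
\end{proof}

\section{Stability of the discrete distribution function}
Subtracting the definition of $R$ from (\ref{g}), we obtain
\begin{equation}\label{h}
S^{-1}h^{n+1}=h^n+\lambda\{Q(g^n)-Q(F^n)-R^n\}.
\end{equation}

\begin{lemma}\label{pointwise}
For $j\leq n+1$,
\[
|h^j|\leq Ce^{-c|v|^2}\Big(\eps+\eps^{-3/2}\max_{i\leq n}\X_i\Big).
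\]
\end{lemma}
\begin{proof}
For $j\leq n$ we have $Q(g^j)-Q(F^j)=-ah^j+O(\mm^je^{-c|v|^2})$, with $a$ evaluated at the fields of $g^j$. Iterating (\ref{h}) and using (\ref{contr}) and Lemma \ref{residual}, we find for $j\leq n+1$
\begin{equation}\label{duh}
|h^j(x,v)|\leq Ce^{-c|v|^2}\Big(\eps+\sum_{l=1}^j\lambda e^{-c\lambda l}\mm^{j-l}(x-l\triangle t\,v)\Big).
\end{equation}
In particular $|h^j|\leq Ce^{-c|v|^2}$. So the tails of $h^j$ are negligible, and $\|\mm^j\|\leq C\X_j$.

Multiply (\ref{duh}) by $1+|v|^2$ and integrate in $v$. For any $\eta>0$, the terms with $\lambda l\leq\eta$ contribute at most $C\eta\max_{i\leq n}\|\mm^i\|_{L^\infty}$. For the others, $l\triangle t\geq\eta\eps$, and we use
\[
\int e^{-c|v|^2}\phi(x-sv)\,dv\leq C(1+s^{-3/2})\|\phi\|\qquad(s>0),
\]
which follows from the Cauchy--Schwarz inequality and a change of variables. For a small fixed $\eta$, this yields $\max_{j\leq n+1}\|\mm^j\|_{L^\infty}\leq C\eps+C\eps^{-3/2}\max_{i\leq n}\X_i$. It remains to insert this in (\ref{duh}).
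\end{proof}

We now put $s^n=\one\{Q(g^n)-Q(F^n)-Lr^n-R^n\}$, so that
\begin{equation}\label{r}
S^{-1}r^{n+1}=\one\big(r^n+\lambda Lr^n+\lambda s^n\big).
\end{equation}

\begin{lemma}\label{source}
We have
\begin{gather}
\lambda\|s\|^2\leq C\eps^{1/4}\big(\lambda\|r^\perp\|^2+\delta Z^2\big)+Cd_n\X^2,\label{s1}\\
\big\|\Pi s-\eps(\vt\beta\cdot\nabla\vt)M'_\vt\big\|\leq C\eps^2(\eps^2+Z+\ell_n).\label{s2}
\end{gather}
\end{lemma}
\begin{proof}
The function $Q(g)-Q(F)-Lr$ is orthogonal to $\N$ in $L^2(dv)$ and has negligible tails. Hence (\ref{s2}) follows from (\ref{R2}).

On $|v|\leq V$ we have $g=F+r$, and the moments of $g$ and $F+r$ differ negligibly. So Lemma \ref{nonlin}, $E^n$ and (\ref{R1}) give
\[
\|s\|\leq C\big(\eps^{1/8}\|r^\perp\|+\eps\X+\eps^2\ell_n+\big\||y|^2\big\|\big).
\]
By (\ref{bern}), $\|Jy\|_{L^\infty}\leq C\eps^{-3/2}\|y\|\leq C\eps^{1/4}$. Together with $E^n$, this gives $\|(1-J)y\|_{L^\infty}\leq C\eps^{1/8}$. Therefore
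\[
\big\||y|^2\big\|\leq2\|Jy\|_{L^\infty}\|y\|+C\eps^{1/8}\|(1-J)y\|\leq C\big(\eps^{-1/2}\eps^{7/4}+\eps^{9/8}\big)\|y\|_*\leq C\eps^{9/8}Z,
\]
and (\ref{s1}) follows.
\end{proof}

The following estimate has no growth term of order $\triangle t\,\|r\|^2$. All that is left is of order $\delta=\eps\triangle t$, apart from the initial layer.

\begin{lemma}\label{energy}
We have
\[
\|r^{n+1}\|^2+c\lambda\|(r^n)^\perp\|^2\leq\|r^n\|^2+Cd_n\X_n^2+C\delta\X_nZ_n+C\eps^{1/4}\delta Z_n^2 .
\]
\end{lemma}
\begin{proof}
Let $z=r+\lambda Lr+\lambda s$. Then $z=\Pi r+e$ with $\|e\|\leq C(\|r^\perp\|+\|s\|)$.

\smallskip
\noindent$\bullet$ \emph{Relaxation.} By (\ref{L}) and (\ref{contr}), $\|r+\lambda Lr\|^2\leq\|r\|^2-c\lambda\|r^\perp\|^2$. With Young's inequality,
\[
\|z\|^2\leq\|r\|^2-c\lambda\|r^\perp\|^2+C\lambda\|s\|^2+2\lambda\langle\Pi r,\Pi s\rangle .
\]
By (\ref{s2}) and the second identity of Lemma \ref{cancel},
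\begin{equation}\label{minus}
2\lambda\langle\Pi r,\Pi s\rangle\leq-2\lambda\eps\int\alpha\,\beta\cdot\nabla\vt\,dx+Cd_n\X^2+C\delta\X Z .
\end{equation}

\noindent$\bullet$ \emph{Transport.} By (\ref{r}),
\[
\|r^{n+1}\|^2=\iint_{|v|\leq V}W_{\vt^{n+1}(x+\triangle t\,v)}\,z^2\,dvdx .
\]
We have $\vt^{n+1}(x+\triangle t\,v)-\vt(x)=\lambda\eps D\vt+O(\delta K(1+|v|)^2)$. By (\ref{K}), the left-hand side is also $O(\lambda\eps(1+|v|))$. Hence, for $|v|\leq V$,
\[
W_{\vt^{n+1}(x+\triangle t\,v)}=W_\vt+\lambda\eps DW_\vt+O\big(\delta K(1+|v|)^6W_\vt\big),\qquad|DW_\vt|\leq C(1+|v|)^3W_\vt .
\]
Powers of $|v|$ cost only a constant when they multiply $\Pi r$, and we bound them by powers of $V$ in the terms with $e^2$. The first identity of Lemma \ref{cancel} then gives
\begin{equation}\label{plus}
\begin{split}
\|r^{n+1}\|^2&\leq\|z\|^2+2\lambda\eps\int\alpha\,\beta\cdot\nabla\vt\,dx\\
&\quad+C\lambda\eps\|r\|\|e\|+C\lambda(\eps V^3+\eps^2KV^6)\|e\|^2+C\delta K\|r\|^2 .
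\end{split}
\end{equation}

The integrals in (\ref{minus}) and (\ref{plus}) cancel. By (\ref{K}), $\eps V^3+\eps^2KV^6$ tends to zero with $\eps$. By (\ref{K}) and $E^n$, $K\|r\|^2\leq C\X^2+C\X Z$. For any $\eta>0$, we have $\lambda\eps\|r\|\|e\|\leq\eta\lambda\|e\|^2+\eta^{-1}\delta\X^2$. We choose $\eta$ small and conclude with (\ref{s1}).
\end{proof}

It remains to bound $Z$ by the dissipation.

\begin{lemma}\label{diss}
If $k_0$ is small enough, then
\[
\eps^2\|\theta^{n+1}\|^2_{H^2}+\sum_{j\leq n}\delta Z_j^2\leq C\sum_{j\leq n}\big(\lambda\|(r^j)^\perp\|^2+d_j\X_j^2\big).
\]
\end{lemma}
\begin{proof}
$\bullet$ \emph{The estimate of $\theta$.} By (\ref{theta}) and $J\theta=\theta$,
\[
\|\theta^{j+1}\|_{H^2}^2=\|\theta^j\|_{H^2}^2+2\delta\langle\theta^j,\mathcal{G}^j\rangle_{H^2}+\delta^2\|J\mathcal{G}^j\|_{H^2}^2 .
\]
The coefficient $\vt\chi$ in (\ref{parab}) is uniformly positive and Lipschitz. One integration by parts and (\ref{force}) give
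\[
\langle\theta,\mathcal{G}\rangle_{H^2}\leq-c\|\theta\|_{H^3}^2+C\|\theta\|_{H^2}^2+C\eps^{-2}\|y\|_*^2 .
\]
Also, by (\ref{Gb}), $\delta\|J\mathcal{G}\|^2_{H^2}\leq2\Lambda k_0^2\|\mathcal{G}\|_{H^1}^2\leq Ck_0^2\eps^{-2}Z^2$. The constants in these two bounds do not depend on $k_0\leq1$. We fix $k_0$ so small that the part $\|\theta\|_{H^3}^2$ of the last term is absorbed. Summation yields
\begin{equation}\label{thetasum}
\eps^2\|\theta^{n+1}\|_{H^2}^2+\sum_{j\leq n}\delta Z_j^2\leq C\sum_{j\leq n}\delta\big(\X_j^2+\|y^j\|_*^2\big).
\end{equation}

\noindent$\bullet$ \emph{The estimate of $y$.} Let $m=\lceil1/\lambda\rceil$, so that $\eps\leq m\triangle t\leq(1+\Lambda)\eps$. For $j<2m$, we have $\ell_j\geq c$, and thus $\delta\|y^j\|_*^2\leq C\lambda\|r^j\|^2\leq Cd_j\X_j^2$.

Let $2m\leq j\leq n$ and $l\in\{m,2m\}$. Denote by $\|\cdot\|_0$ the unweighted norm of $L^2(\T^3\times\{|v|\leq1\})$, for which $S$ is an isometry. By (\ref{r}),
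\[
\|S^{-l}r^j-r^{j-l}\|_0\leq C\sum_{i=j-2m}^{j-1}\lambda\big(\|(r^i)^\perp\|+\|s^i\|\big)=:CI_j .
\]
Write $\Pi r^j=p^jM_{\vt^j}$, with $p^j(x,\cdot)\in\N$. By Lemma \ref{thetabounds}, $S^{-l}M_{\vt^j}=M_{\vt^{j-l}}(1+O(\eps))$ for $|v|\leq1$. Dividing by $M_{\vt^{j-l}}$, we obtain
\[
\|S^{-l}p^j-p^{j-l}\|_0\leq C\big(I_j+\|(r^j)^\perp\|+\|(r^{j-l})^\perp\|+\eps\|r^j\|\big).
\]
The left-hand side has constant coefficients. The Fourier coefficient of $S^{-l}p^j$ is $e^{il\triangle t\,k\cdot v}\widehat p^{\,j}(k,v)$, and that of $p^{j-l}$ lies in $\N$. Lemma \ref{fourier} with $\xi=m\triangle t\,k$ and Parseval's identity give
\[
\eps\|y^j\|_*\leq C\Big(I_j+\eps\|r^j\|+\sum_{l\in\{0,m,2m\}}\|(r^{j-l})^\perp\|\Big).
\]
We square, multiply by $\lambda$ and sum in $j$. Since $m\lambda\leq C$, the Cauchy--Schwarz inequality and (\ref{s1}) give
\[
\sum_{j\leq n}\delta\|y^j\|_*^2\leq C\sum_{j\leq n}\big(\lambda\|(r^j)^\perp\|^2+d_j\X_j^2+\eps^{1/4}\delta Z_j^2\big).
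\]
We insert this in (\ref{thetasum}) and absorb the last term.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\subsection{Proof of Theorem \ref{thm1}}
Since $h^0=O(\eps^2\Gamma)$ and $\theta^0=0$, we have $\X_0\leq C\eps^2$, and $E^0$ holds. Assume $E^n$. Summing Lemma \ref{energy}, we get for every $\eta>0$
\[
\|r^{n+1}\|^2+c\sum_{j\leq n}\lambda\|(r^j)^\perp\|^2\leq C\eps^4+C_\eta\sum_{j\leq n}d_j\X_j^2+(\eta+C\eps^{1/4})\sum_{j\leq n}\delta Z_j^2 .
\]
Add a small multiple of Lemma \ref{diss}, and then take $\eta$ and $\eps$ small. This gives
\[
\X_{n+1}^2\leq C\eps^4+C\sum_{j\leq n}d_j\X_j^2 .
\]
The same inequality holds at all earlier steps, and $\sum d_j\leq C$. By the discrete Gronwall inequality and Lemma \ref{pointwise},
\begin{equation}\label{final}
\X_j\leq C\eps^2,\qquad|h^j|\leq C\eps^{1/2}e^{-c|v|^2}\qquad(j\leq n+1).
\end{equation}
The constants do not depend on $n$. For small $\eps$ this implies $E^{n+1}$, and in particular $Q(g^{n+1})$ is defined. By induction, (\ref{final}) holds up to $\tau^f$.

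It follows that $\|\theta^n\|_{L^\infty}\leq C\|\theta^n\|_{H^2}\leq C\eps$, and so $|g^n-M_T|\leq C\eps^{1/2}e^{-c|v|^2}$. As $Q(M_T)=0$, (\ref{g}) gives (\ref{main2}). Taking moments of $g^n=F^n+h^n$, we find, with errors measured in $L^2(\T^3)$,
\[
\rho^n=\frac1{\vt^n}+O(\eps^2),\quad\rho^nU^n=\eps\,\frac{w+\chi\nabla\vt^n}{\vt^n}+O(\eps^2),\quad\rho^n\big(3T^n+|U^n|^2\big)=3+O(\eps^2).
\]
By (\ref{main2}), $\rho^n$ is bounded below and $U^n$ is bounded. Since $\|\vt^n-T\|_{H^1}\leq C\eps$, the estimate (\ref{main1}) follows. \qed

\subsection{Proof of Theorem \ref{thm2}}
We fix $\eps=\kappa$ and let $\lambda\to0$ in the scheme (III). Let $X$ be the space of continuous functions for which $(1+|v|)^6f\to0$ uniformly as $|v|\to\infty$, with the weighted supremum norm. Free transport is a strongly continuous group of isometries of $X$. Let $\mathcal{O}$ be a small fixed neighborhood in $X$ of the set $\{M_{T(\tau)}:0\leq\tau\leq\tau^f\}$. On $\mathcal{O}$, the operator $Q$ is bounded and Lipschitz, and it depends on $\lambda\geq0$ in a Lipschitz way. Hence (\ref{ESBGK}) has a unique maximal mild solution $f$ in $\mathcal{O}$.

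By Theorem \ref{thm1}, the numerical solution stays in $\mathcal{O}$. Along the characteristics, (\ref{scheme}) is the rectangle rule for Duhamel's formula, whose integrand is continuous with values in $X$. By Gronwall's inequality, the numerical solution converges to $f$ on every compact interval of existence in $[0,\tau^f/\kappa]$.

The bounds (\ref{main1}) and (\ref{main2}) are uniform in $\lambda$, so they pass to $f$. They keep $f$ away from the boundary of $\mathcal{O}$, and therefore $f$ exists up to $\tau^f/\kappa$. For small $\lambda$ we have $\lambda a\leq1$, so the scheme preserves nonnegativity, and $f\geq0$. Any mild solution satisfying the pointwise bound of the theorem lies in $\mathcal{O}$, and thus equals $f$. \qed

\section{Proof of Theorem \ref{thm3}}
We run the same induction on the grid. Norms and moments of $r$, $s$ and $R$ are now sums. The Fourier modes satisfy $k\triangle x\in(-\pi,\pi]^3$. The functions $J\beta$, $\theta$ and $\dot\theta$ are trigonometric polynomials on $\T^3$, so $\mathcal{G}$ and $F^n$ are defined for all $x$, as before. Four points require attention.

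\smallskip
\noindent(1) \emph{Velocity sums.} By the Poisson summation formula, the lattice sum of a polynomial times a nondegenerate Gaussian differs from its integral by $O(e^{-c/(\triangle v)^2})$. This is negligible. Since $\lambda\geq1/\Lambda$, a negligible multiple of $\Gamma$ at each step can be included in the $O(\eps^4\Gamma)$ error of Lemma \ref{F2}. This applies in particular to $Q(f^0)$.

We define $\Pi$ and $\Pi_\sigma$ by the discrete scalar product, and $L$ by (\ref{L}). The two projections are mutually orthogonal by the cubic symmetry of the lattice, so the contraction property of $1+\lambda L$ is exact. The identities (\ref{cons}) and (\ref{Xi}) and Lemmas \ref{nonlin}, \ref{cancel} and \ref{F2} involve only such Gaussian sums. They hold up to negligible errors.

\smallskip
\noindent(2) \emph{Spatial sums.} Since $\triangle x/\eps\to0$, the discrete $L^2$ norm of any translate of $J\phi$ equals $\|J\phi\|$. The remainders in Lemma \ref{residual} are bounded pointwise by translates of derivatives of $\theta$ and $\dot\theta$. Their estimates are therefore unchanged.

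The only other quantity to be measured on the grid is $(1-J)\mathcal{G}$, in (\ref{dot}). The Sobolev inequality on each cell bounds its discrete norm by $C\|(1-J)\mathcal{G}\|+C(\triangle x)^2\|\mathcal{G}\|_{H^2}$. We differentiate (\ref{theta}) twice and use (\ref{bern}), together with
\[
\|\nabla^2\theta\|_{L^\infty}\leq C\eps^{-3/4},\qquad\|J\beta\|_{L^\infty}\|\theta\|_{H^3}\leq C\eps^{-3/4}Z .
\]
This gives $\|\mathcal{G}\|_{H^2}\leq C\eps^{-2}Z$. So (\ref{dot}) holds on the grid.

\smallskip
\noindent(3) \emph{The estimate of $y$.} In Lemma \ref{diss} we take $m=1$. Then $\xi=\triangle t\,k$ satisfies $|\xi|\geq\eps|k|/\Lambda$ and $\xi\triangle v\in[-\pi,\pi]^3$. For such $\xi$, Lemma \ref{fourier} holds on the lattice points of the unit ball, uniformly for small $\triangle v$. For small $\xi$, its proof uses only norms of polynomials of degree at most four, and these converge as $\triangle v\to0$. For $\xi$ in a compact set not containing zero, the Riemann sums converge uniformly. For large $\xi$, summation by parts in the direction of the largest component of $\xi$ gives
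\[
\Big|\sum_{|v|\leq1}e^{i\xi\cdot v}q(v)(\triangle v)^3\Big|\leq\frac{C_q}{|\xi|}
\]
for every polynomial $q$. So the projection of $e^{i\xi\cdot v}p$ onto $\N$ is again small.

\smallskip
\noindent(4) \emph{The pointwise bound.} The inequality (\ref{duh}) is unchanged, and it still gives $\|\mm^j\|\leq C\X_j$. We replace the rest of the proof of Lemma \ref{pointwise} by the inverse inequality
\[
\|\mm^j\|_{L^\infty}\leq(\triangle x)^{-3/2}\|\mm^j\|\leq C\eps^{-3/2-3/40}\X_j .
\]
The induction step gives $\X_j\leq C\eps^2$ for $j\leq n+1$, as before. Hence $\|\mm^j\|_{L^\infty}\leq C\eps^{17/40}$, which implies $E^{n+1}$. By (\ref{duh}), $|h^j|\leq C\eps^{2/5}e^{-c|v|^2}$. The conclusion follows as in Section 7.1. \qed

\begin{thebibliography}{99}
\bibitem{Alazard} T. Alazard, Low Mach number limit of the full Navier--Stokes equations, Arch. Ration. Mech. Anal. 180 (2006), 1--73.
\bibitem{ALPP} P. Andries, P. Le Tallec, J.-P. Perlat, B. Perthame, The Gaussian-BGK model of Boltzmann equation with small Prandtl number, Eur. J. Mech. B Fluids 19 (2000), 813--830.
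\bibitem{BLUY} C. Bardos, C. D. Levermore, S. Ukai, T. Yang, Kinetic equations: fluid dynamical limits and viscous heating, Bull. Inst. Math. Acad. Sin. (N.S.) 3 (2008), 1--49.
\bibitem{BU} C. Bardos, S. Ukai, The classical incompressible Navier--Stokes limit of the Boltzmann equation, Math. Models Methods Appl. Sci. 1 (1991), 235--257.
\bibitem{BCRY} S. Boscarino, S. Y. Cho, G. Russo, S.-B. Yun, A conservative semi-Lagrangian scheme for the ellipsoidal BGK model of the Boltzmann equation, arXiv:2502.07548.
\bibitem{Caflisch} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980), 651--666.
\bibitem{Dafermos} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979), 167--179.
\bibitem{Dellar} P. J. Dellar, An interpretation and derivation of the lattice Boltzmann method using Strang splitting, Comput. Math. Appl. 65 (2013), 129--141.
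\bibitem{DEL} A. De Masi, R. Esposito, J. L. Lebowitz, Incompressible Navier--Stokes and Euler limits of the Boltzmann equation, Comm. Pure Appl. Math. 42 (1989), 1189--1214.
\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, Invent. Math. 159 (2005), 245--316.
\bibitem{EGMW} R. Esposito, Y. Guo, R. Marra, L. Wu, Ghost effect from Boltzmann theory, arXiv:2301.09427.
\bibitem{FN} E. Feireisl, A. Novotn\'y, Weak-strong uniqueness property for the full Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal. 204 (2012), 683--706.
\bibitem{FJ} F. Filbet, S. Jin, An asymptotic preserving scheme for the ES-BGK model of the Boltzmann equation, J. Sci. Comput. 46 (2011), 204--224.
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004), 81--161.
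\bibitem{GJJ} Y. Guo, J. Jang, N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, Comm. Pure Appl. Math. 63 (2010), 337--361.
\bibitem{HCD} X. He, S. Chen, G. D. Doolen, A novel thermal model for the lattice Boltzmann method in incompressible limit, J. Comput. Phys. 146 (1998), 282--300.
\bibitem{Holway} L. H. Holway, New statistical models for kinetic theory: methods of construction, Phys. Fluids 9 (1966), 1658--1673.
\bibitem{HS} J. Hu, R. Shu, On the uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for stiff hyperbolic relaxation systems and kinetic equations, Math. Comp. 90 (2021), 641--670.
\bibitem{HWWY} F. Huang, Y. Wang, Y. Wang, T. Yang, Justification of diffusion limit for the Boltzmann equation with a non-trivial profile, Quart. Appl. Math. 74 (2016), 719--764.
\bibitem{JY} M. Junk, Z. Yang, Convergence of lattice Boltzmann methods for Navier--Stokes flows in periodic and bounded domains, Numer. Math. 112 (2009), 65--87.
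\bibitem{KGF} M. N. Kogan, V. S. Galkin, O. G. Fridlender, Stresses produced in gases by temperature and concentration inhomogeneities. New types of free convection, Sov. Phys. Usp. 19 (1976), 420--428.
\bibitem{LST1} C. D. Levermore, W. Sun, K. Trivisa, Local well-posedness of a ghost effect system, Indiana Univ. Math. J. 60 (2011), 517--576.
\bibitem{LST2} C. D. Levermore, W. Sun, K. Trivisa, A low Mach number limit of a dispersive Navier--Stokes system, SIAM J. Math. Anal. 44 (2012), 1760--1807.
\bibitem{RSY} G. Russo, P. Santagati, S.-B. Yun, Convergence of a semi-Lagrangian scheme for the BGK model of the Boltzmann equation, SIAM J. Numer. Anal. 50 (2012), 1111--1135.
\bibitem{RY} G. Russo, S.-B. Yun, Convergence of a semi-Lagrangian scheme for the ellipsoidal BGK model of the Boltzmann equation, SIAM J. Numer. Anal. 56 (2018), 3580--3610; arXiv:1712.07617.
\bibitem{SR1} L. Saint-Raymond, Discrete time Navier--Stokes limit for the BGK Boltzmann equation, Comm. Partial Differential Equations 27 (2002), 149--184.
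\bibitem{SR2} L. Saint-Raymond, From the BGK model to the Navier--Stokes equations, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 271--317.
\bibitem{SATSB} Y. Sone, K. Aoki, S. Takata, H. Sugimoto, A. V. Bobylev, Inappropriateness of the heat-conduction equation for description of a temperature field of a stationary gas in the continuum limit, Phys. Fluids 8 (1996), 628--638.
\bibitem{WASK} K. Willems, E. Arlemark, G. Samaey, A. Klar, A semi-Lagrangian method for the polyatomic ESBGK model, arXiv:2606.21191.
\end{thebibliography}

\end{document}
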